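\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newcommand{\Mod}{{\rm{Mod}}}
\newcommand{\Sq}{{\rm{Sq}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Sph}{\mathbb S}
\newcommand{\G}{\Gamma}
\newcommand{\ta}{\tilde\alpha}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\title[Mapping class group actions on spheres and acyclic manifolds]{Actions of mapping class groups on homology spheres and acyclic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the least dimension of a sphere on which the mapping class group of a closed orientable surface of genus $g\ge 3$ acts non-trivially grows linearly with $g$, and we determine it exactly for infinitely many $g$. Let $X$ be a $\Z/2$-homology sphere of dimension $n-1$ or a $\Z/2$-acyclic manifold of dimension $n$. If $n<g/3$, then every action of $\Mod(S_g)$ on $X$ by homeomorphisms is trivial. If $g-1$ is a power of $2$, the same holds for all $n<2g$. The second bound is sharp, and proves a conjecture of Chen and Lanier in these genera. The best general bound known before was of order $g^{1/11}$.
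\end{abstract}

\maketitle

\section{Introduction}

The mapping class group $\Mod(S_g)$ of a closed orientable surface of genus $g$ acts linearly on $H_1(S_g;\R)=\R^{2g}$, and therefore on the sphere of rays $\Sph^{2g-1}$. These actions factor through ${\rm Sp}(2g,\Z)$, and for $g\ge3$ that group has no non-trivial action by homeomorphisms on a smaller Euclidean space or sphere. This was proved by Bridson, Grunewald and Vogtmann \cite{BGV} and, for spheres, by Zimmermann \cite{Z}. Their method is to locate an elementary abelian $p$-subgroup of large rank, use Smith theory to show that one of its non-trivial elements acts trivially, and then check that the normal closure of that element is everything. Bridson and Vogtmann \cite{BV} had treated automorphism groups of free groups in the same way. Zimmermann asked what happens for mapping class groups.

\begin{question}[\cite{Z}]
What is the least dimension of a sphere, or of a homology sphere, on which $\Mod(S_g)$ acts non-trivially?
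\end{question}

Chen and Lanier \cite[Conjecture 9(1)]{CL} conjectured that for spheres the answer is $2g-1$ whenever $g\ge 3$. Wang \cite{Wang} has recently constructed a faithful action on $\Sph^{2g-1}$, and conjectures that $2g-1$ is the least dimension of a faithful action as well.

The known lower bounds are much smaller. Zimmermann \cite{Z} settled the case of smooth actions in genus $3$, and for spheres the smoothness can be removed by applying the results of \cite{CL} to a subgroup of order $21$. Extending work of Franks and Handel \cite{FH}, Chen and Lanier ruled out non-trivial actions on $\Sph^2$ and $\Sph^3$ for all $g\ge 3$. They also showed that a non-trivial action requires dimension at least $cg^{1/11}$, for a constant $c>0$. What makes the problem hard is a shortage of torsion. Finite subgroups of $\Mod(S_g)$ have order at most $84(g-1)$, so the rank of an elementary abelian subgroup is at most logarithmic in $g$.

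In this paper we give two ways of making the method of \cite{BGV} work nevertheless. Let $g\ge 3$, and suppose that $\Mod(S_g)$ acts non-trivially by homeomorphisms on a $\Z/2$-homology sphere of dimension $n-1$ or a $\Z/2$-acyclic manifold of dimension $n$. We prove that {\em $n\ge 2g$ if $g-1$ is a power of $2$} (Theorem~\ref{t:sharp}). This establishes the conjecture of Chen and Lanier for $g=3,5,9,17,\dots$; as far as we know, it was open in every genus greater than $3$. We also prove that {\em $n\ge g/3$ for every $g$} (Theorem~\ref{t:linear}). This determines the rate of growth of the least dimension. It falls short of the conjectured value by a factor of $6$, and we do not prove the conjecture when $g-1$ is not a power of $2$.

Section~\ref{s:smith} contains the Smith theory that we need. In Section~\ref{s:sharp} we prove the sharp bound, using a finite $2$-group that acts on a cover of the Fermat quartic. The dimensions of its fixed sets are constrained because certain of its subgroups become conjugate in $\Mod(S_g)$. Zimmermann \cite{Z2} has used constraints of this kind in studying actions of finite simple groups.

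In Section~\ref{s:general} we give an argument that applies in all genera. An elementary abelian group of large rank need not be a subgroup in order to obstruct actions: it is enough that its cohomology should receive a suitable map from the cohomology of the group, in a range of degrees. In Section~\ref{s:mcg} we obtain such a map from Harer's stability theorem. The product of surfaces used there goes back to Miller \cite{Miller}, and finite subgroups were used to probe stable cohomology by Glover and Mislin \cite{GM}. Our use of $A_4$ together with Steenrod squares has a precedent in work of Oliver \cite{Oliver} on free actions.

\section{Smith theory}\label{s:smith}

Manifolds are topological, second countable and without boundary, and actions are by homeomorphisms. A {\em $\Z/2$-homology sphere} is a closed manifold with the mod $2$ homology of a sphere. Cohomology is \v Cech cohomology, with coefficients in $\Z/2$ unless others are shown. Throughout, $X$ is a $\Z/2$-homology sphere of dimension $n-1$ or a $\Z/2$-acyclic manifold of dimension $n$, where $n\geq 1$.

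By a {\em cohomology $n$-sphere} we mean a compact, finite-dimensional metrizable space $\Sigma$ with a base point $\infty$, such that $H^*(\Sigma,\infty)$ is a single copy of $\Z/2$ in degree $n$. Actions on $\Sigma$ are required to fix $\infty$. By Smith's theorem \cite{Borel}, if a finite $2$-group $P$ acts on $\Sigma$ then the fixed set $\Sigma^P$ is a cohomology $d(P)$-sphere, for some $d(P)$ with $0\le d(P)\le n$. We abbreviate $d(\langle \gamma\rangle)$ to $d(\gamma)$ and $d(\langle \gamma,\delta\rangle)$ to $d(\gamma,\delta)$. If the action extends to a larger group $\G$, then $d$ is invariant under conjugation in $\G$.

An action on $X$ gives an action on a cohomology $n$-sphere $\Sigma$: take the suspension of $X$ in the first case and the one-point compactification in the second. For this $\Sigma$,
\begin{equation}\label{e:trivial}
d(P)=n \quad\text{only if $P$ acts trivially on $X$.}
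\end{equation}
Indeed, suppose that $\Sigma\smallsetminus\Sigma^P$ is not empty. Then it contains an open $n$-ball, so $H^n_c(\Sigma\smallsetminus\Sigma^P)\to H^n(\Sigma,\infty)$ is onto. Since $H^{n+1}_c(\Sigma\smallsetminus\Sigma^P)=0$, it follows that $H^n(\Sigma^P,\infty)=0$.

\subsection{Characteristic classes}
Let a discrete group $\G$ act on a cohomology $n$-sphere $\Sigma$. The Leray spectral sequence of the Borel construction has one row, so $H^*_\G(\Sigma,\infty)$ is a free $H^*(\G)$-module on one generator $U$ of degree $n$. Following Thom, define the {\em Stiefel--Whitney classes} $w_i\in H^i(\G)$ of the action by $\Sq^iU=w_iU$, and put $w=\sum w_i$. These classes are natural with respect to homomorphisms of groups, $w_0=1$, and $w_i=0$ for $i>n$. They satisfy Wu's formula
\begin{equation}\label{e:wu}
\Sq^iw_m=w_iw_m+\sum_{t=1}^i\binom{m-i+t-1}{t}w_{i-t}w_{m+t}\qquad(0\le i\le m).
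\end{equation}
To see this, use the Cartan formula to expand both sides of the Adem relation for $\Sq^i\Sq^mU$. By induction on $m$ and $i$, this expresses $\Sq^iw_m$ as a universal polynomial in the $w_j$. The same calculation applies to the Thom class of a universal vector bundle of large rank, so the polynomial is the classical one.

Now let $P$ be a finite $2$-group acting on $\Sigma$ and let $L$ be a non-trivial normal subgroup. Write $U^L$ and $w^L$ for the classes associated to the action of $P$ on $\Sigma^L$; note that $w^L$ is pulled back from $P/L$. The restriction of $U$ to $\Sigma^L$ equals $eU^L$ for a unique $e\in H^{n-d(L)}(P)$. Applying the total square $\Sq=\sum\Sq^i$ gives
\begin{equation}\label{e:euler}
w\,e=\Sq(e)\,w^L.
\end{equation}
If $P$ acts freely on $\Sigma\smallsetminus\Sigma^L$, then $H^*_P(\Sigma,\Sigma^L)\cong H^*(\Sigma/P,\Sigma^L/P)$ vanishes in high degrees. In that case multiplication by $e$ is an isomorphism in high degrees, and so {\em $e$ is not nilpotent}.

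Recall that $H^*(\Z/2)=\F_2[x]$ and $H^*(\Z/4)=\F_2[a,u]/(a^2)$, where $x$ and $a$ have degree $1$, $u$ has degree $2$, and $\Sq(u)=u+u^2$.

\begin{lemma}\label{l:sw}
Let $P$ act on a cohomology $n$-sphere.
\begin{enumerate}
\item[(i)] If $P=\langle z\rangle\cong\Z/2$, then $w=(1+x)^{n-d(z)}$.
\item[(ii)] If $P=\langle\gamma\rangle\cong\Z/4$, then $w_1=(d(\gamma^2)-d(\gamma))\,a$.
\item[(iii)] Let $P=\langle\gamma\rangle\times\langle z\rangle\cong\Z/4\times\Z/2$. If $d(z)<n$, $w_1=0$ and $\Sq^1w_2=0$, then $d(\gamma^2,z)-d(\gamma,z)$ is even.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take $L=P$ in \eqref{e:euler}. Then $e=x^{n-d(z)}$ and $w^L=1$.

For (ii), take $L=\langle\gamma^2\rangle$. As $e$ is not nilpotent, $e=u^j$ for some $j$, and hence $w=(1+u)^jw^L$. Part (i), applied to the action of $P/L$ on $\Sigma^L$, gives $w^L=(1+a)^{d(\gamma^2)-d(\gamma)}$.

For (iii), take $L=\langle z\rangle$. Put $c=n-d(z)$, and let $\epsilon\in\F_2$ be the residue of $d(\gamma^2,z)-d(\gamma,z)$. The ideal $(u)$ is preserved by $\Sq$, so we may calculate in $H^*(P)/(u)=\F_2[a,x]/(a^2)$. There $w^L=1+\epsilon a$, by (ii) applied to the action of $P/L$ on $\Sigma^L$. The restriction of $e$ to $L$ is $x^c$, so $e=x^{c-1}(x+\eta a)$ for some $\eta\in\F_2$. This is not a zero divisor, and \eqref{e:euler} gives
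$$w=(1+x)^{c-1}(1+x+\eta a)(1+\epsilon a).$$
Since $w_1=0$, we have $\eta=\epsilon$, and thus $w=(1+x)^{c-1}(1+x+\epsilon ax)$. In $H^*(P)$, therefore, $w_2$ is the sum of $\epsilon ax$ and a linear combination of $x^2$ and $u$. Hence $\Sq^1w_2=\epsilon ax^2$, and $\epsilon=0$.
\end{proof}

\subsection{Linear models}
The following theorem of Dotzel and Hamrick \cite{DH} lets us study the function $d$ by linear algebra.

\begin{theorem}\label{t:DH}
If a finite $2$-group $P$ acts on a cohomology $n$-sphere, then there is a real representation $V$ of $P$ such that $\dim V^H=d(H)$ for every subgroup $H\le P$.
\end{theorem}

No regularity of the action is needed here. In its algebraic form \cite[Theorem III.5.13]{tD}, the theorem applies to every non-negative, monotone, conjugation-invariant function $d$ that satisfies the Borel--Smith conditions. The first of these is Borel's formula for subquotients $K/H\cong(\Z/2)^2$, which holds for cohomology spheres \cite[Chapter XIII]{Borel}. The others say that if $K/H$ is cyclic of order $4$ (respectively, generalized quaternion) and $L/H$ is its subgroup of order $2$, then $d(H)-d(L)$ is divisible by $2$ (respectively, $4$). They hold because $d(H)-d(L)$ is the degree of the non-nilpotent class $e\in H^*(K/H)$ associated to $\Sigma^L\subset\Sigma^H$.

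\section{Surfaces of genus $2^k+1$}\label{s:sharp}

Let $g\ge 3$ and $\G=\Mod(S_g)$. A finite group of orientation-preserving homeomorphisms of $S_g$ injects into $\G$, and we identify it with its image. The group $\G$ is perfect, and $H_2(\G;\Z)\cong\Z$ if $g\ge4$; these theorems of Powell and Harer can be found in \cite[Chapter 5]{FM}. Thus $H^1(\G)=0$, and for $g\ge4$ every class in $H^2(\G)$ is the reduction of an integral class. Consequently, for any action of $\G$ on $X$,
\begin{equation}\label{e:low}
w_1=0,\qquad\text{and}\qquad \Sq^1w_2=0\ \text{ if } g\ge4.
\end{equation}

We need two further facts. The first is Nielsen's theorem \cite{Nielsen} that two cyclic groups of the same order that act freely on $S_g$, preserving orientation, are conjugate in $\G$. The second is due to Lanier and Margalit \cite[Theorem 1.1]{LM}. As in \cite{CL}, it takes the place of the normal subgroup and congruence subgroup theorems used in \cite{BGV}.

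\begin{theorem}\label{t:LM}
If $g\ge3$, then every non-trivial element of finite order in $\Mod(S_g)$, other than a hyperelliptic involution, normally generates $\Mod(S_g)$.
\end{theorem}

Let $Q$ be the Fermat quartic $y_0^4+y_1^4+y_2^4=0$ in the complex projective plane; it has genus $3$. Define automorphisms of $Q$ by
$$\alpha[y_0:y_1:y_2]=[y_0:iy_1:y_2],\qquad \beta[y_0:y_1:y_2]=[y_0:y_1:iy_2],$$
$$\sigma[y_0:y_1:y_2]=[y_1:y_0:y_2].$$
They generate a group $G$ of order $32$, in which $\beta$ is central and $\sigma\alpha\sigma^{-1}=\alpha^{-1}\beta^{-1}$. Put $\zeta=\beta^2$, so that
\begin{equation}\label{e:swap}
\sigma\alpha^2\sigma^{-1}=\alpha^2\zeta.
\end{equation}
The fixed set of $\alpha$ in $Q$ is $\Phi=Q\cap\{y_1=0\}$. It consists of four points, which $\beta$ permutes cyclically.

The involution $\zeta$ also has four fixed points, so $E=Q/\langle\zeta\rangle$ has genus $1$. The group $G$ acts on $E$, and $\alpha$ acts with order $4$ and with fixed points. We may therefore identify $E$ with $\C/\Z[i]$. Then $\alpha$ is a quarter turn, and its two fixed points in $E$ are the points of $\Phi/\langle\zeta\rangle$.

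Fix $k\ge1$ and put $E'=\C/(1+i)^{k-1}\Z[i]$. The covering $E'\to E$ has degree $2^{k-1}$, and its deck group $T$ consists of the translations of $E'$ that are annihilated by $(1+i)^{k-1}$. Every holomorphic automorphism of $E$ lifts to $E'$. Form the fibre product
$$S=Q\times_EE'.$$
This is an unbranched cover of $Q$ with deck group $T$. It is also a double cover of $E'$ branched over $2^{k+1}$ points, so it is connected and has genus $g=2^k+1$.

Let $P$ be the group of pairs $(\gamma,\gamma')$, where $\gamma\in G$ and $\gamma'$ is a lift to $E'$ of the automorphism of $E$ induced by $\gamma$. It acts faithfully on $S$, so it is a finite $2$-subgroup of $\G$, and there is an exact sequence
$$1\to T\to P\to G\to1.$$
The involution $z=(\zeta,1)$ is central in $P$. It is not hyperelliptic, since $S/\langle z\rangle=E'$. Choose a lift $\ta=(\alpha,\alpha')\in P$ of $\alpha$.

\begin{lemma}\label{l:geometry}\leavevmode
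\begin{enumerate}
\item[(i)] If $1\neq t\in T$, then $\langle t\rangle$ and $\langle tz\rangle$ have the same order and act freely on $S$.
\item[(ii)] $\langle\ta,z\rangle=\langle\ta\rangle\times\langle z\rangle\cong\Z/4\times\Z/2$, and all lifts of $\alpha$ are conjugate in $P$.
\item[(iii)] If $k\ge2$, then the involution $\ta^2z$ acts freely on $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The order of $t$ is even, so it equals the order of $tz$, and each non-trivial element of $\langle t\rangle$ or $\langle tz\rangle$ acts on $E'$ as a non-trivial translation. This proves (i).

The map $\alpha'$ is a quarter turn, so $\ta$ has order $4$; and $z\notin\langle\ta\rangle$ because $\zeta\notin\langle\alpha\rangle$. A fixed point of $\alpha'$ lies over a point of $\Phi/\langle\zeta\rangle$. Therefore $\ta$, and likewise every lift of $\alpha$, fixes a point in the preimage $\tilde\Phi\subset S$ of $\Phi$. The preimage of $\langle\beta\rangle$ in $P$ acts transitively on $\tilde\Phi$, and it permutes the lifts of $\alpha$ by conjugation. Two lifts with a common fixed point are equal, because $T$ acts freely. This proves (ii).

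For (iii), place the origin of $E'$ at a fixed point of $\alpha'$, so that $\alpha'$ is multiplication by $\pm i$. Suppose that $\ta^2z$ fixes $(q,s)\in S$. Then $2s=0$, so $\alpha's-s=(\pm i-1)s$ is annihilated by $1+i$. As $k\ge2$, translation by this element belongs to $T$. Hence the image of $s$ in $E$ is fixed by $\alpha$, which means that $q\in\Phi$. But then $\alpha^2\zeta q=\zeta q\ne q$, a contradiction.
\end{proof}

\begin{theorem}\label{t:sharp}
Let $g=2^k+1$ with $k\ge1$. Let $X$ be a $\Z/2$-homology sphere of dimension less than $2g-1$ or a $\Z/2$-acyclic manifold of dimension less than $2g$. Then every action of $\Mod(S_g)$ on $X$ by homeomorphisms is trivial.
\end{theorem}

\begin{proof}
Suppose that $n<2g$ and that the action is non-trivial. Let $V$ be the $n$-dimensional real representation of $P$ given by Theorem~\ref{t:DH}. Since $z$ is central, its eigenspaces $V_+$ and $V_-$ are $P$-invariant. By Theorem~\ref{t:LM}, $z$ acts non-trivially on $X$, so $V_-\ne0$ by \eqref{e:trivial}.

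We first show that $\dim V_-$ is a multiple of $2g-2$. Let $1\ne t\in T$. By Lemma~\ref{l:geometry}(i) and Nielsen's theorem, $d(t)=d(tz)$. Now $tz$ acts as $t$ on $V_+$ and as $-t$ on $V_-$. Therefore
\begin{equation}\label{e:balance}
\text{the eigenvalues $1$ and $-1$ of $t$ on $V_-$ have equal multiplicity.}
\end{equation}
Let $2^h$ be the order of $t$. If $\lambda\ne\pm1$ is a $2^h$-th root of unity, the sum of $\lambda^j$ over the odd residues $j$ modulo $2^h$ is zero. So \eqref{e:balance} implies that the traces on $V_-$ of the generators of $\langle t\rangle$ add up to zero. Summing over the non-trivial cyclic subgroups of $T$, we find that the space of invariants $W=(V_-)^T$ satisfies
$$\dim V_-=|T|\dim W=2^{k-1}\dim W.$$

The group $G=P/T$ acts on $W$, with $\zeta=\beta^2$ acting as $-1$. Hence $\beta$ makes $W$ a complex vector space, on which $G$ acts complex-linearly. Let $W_1$ and $W_2$ be the eigenspaces of $\alpha^2$ for the eigenvalues $1$ and $-1$. By \eqref{e:swap}, $\sigma$ interchanges them. It follows that
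$$\dim V_-=2^{k+1}\dim_\C W_1=(2g-2)\dim_\C W_1 .$$
Since $0<\dim V_-\le n<2g$, we must have
$$\dim_\C W_1=\dim_\C W_2=1,\qquad \dim V_-=2g-2,\qquad\dim V_+\le1.$$
In particular, $\ta^2$ acts trivially on $V_+$.

If $k=1$, then $S=Q$, $P=G$ and $V_-=W$. We get $n-d(\alpha^2)=2$ and $n-d(\zeta)=4$. This is impossible, because the automorphism of $Q$ that interchanges $y_1$ and $y_2$ conjugates $\alpha^2$ to $\zeta$.

Assume now that $k\ge2$. Let $m_+$ and $m_-$ be the multiplicities of $1$ and $-1$ as eigenvalues of $\ta$ on $V_-$. Then
$$m_-=\big(d(\ta^2)-d(\ta)\big)-\big(d(\ta^2,z)-d(\ta,z)\big),$$
which is even by \eqref{e:low} and parts (ii) and (iii) of Lemma~\ref{l:sw}. We shall reach a contradiction by calculating $m_+-m_-$ and $m_++m_-$.

The difference $m_+-m_-$ is the trace of $\ta$ on $V_-$. By Lemma~\ref{l:geometry}(ii), all elements of the coset $\ta T$ have this trace. Averaging over the coset shows that it equals the trace of $\alpha$ on the real vector space $W$. On the complex line $W_1$ the element $\alpha$ acts as $\pm1$, and on $W_2$ it acts as $\pm i$. Thus $m_+-m_-=\pm2$.

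To find the sum, let $t\in T$ be an involution. By \eqref{e:balance}, its $(-1)$-eigenspace in $V_-$ has the even dimension $g-1$. Its $(-1)$-eigenspace in $V$ has dimension $n-d(t)$, which is even by \eqref{e:low} and Lemma~\ref{l:sw}(i). As $\dim V_+\le1$, we deduce that $n-d(t)=g-1$. By Lemma~\ref{l:geometry}(iii) and Nielsen's theorem, $\ta^2z$ is conjugate to $t$ in $\G$, so its $(-1)$-eigenspace also has dimension $g-1$. But $\ta^2z$ acts trivially on $V_+$ and as $-\ta^2$ on $V_-$. Thus $m_++m_-=g-1=2^k$.

It follows that $m_-=2^{k-1}\pm1$, which is odd.
\end{proof}

\section{A General Argument}\label{s:general}

The preceding proof depends on the presence of a $2$-subgroup of order $16(g-1)$. We now describe an argument in which the only torsion required is a single copy of the alternating group $A_4$. Fix an integer $D$, and let $\G$ be any group with the following properties.

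\begin{enumerate}
\item {\bf Tetrahedral Subgroup.} $\G$ has a subgroup $A\cong A_4$. We write $K\cong(\Z/2)^2$ for the Sylow $2$-subgroup of $A$.

\item {\bf Capping.} There is a group $B$ and a homomorphism $\kappa\colon B\to\G$ that induces an isomorphism on $H_i(-;\Z/2)$ for $i\le D$.

\item {\bf Juxtaposition.} For each $N\ge1$ there is a group $B_N$ and a homomorphism $\mu\colon B^N\to B_N$ whose restrictions $\mu_1,\dots,\mu_N$ to the factors all induce the same isomorphism $H_i(B;\Z/2)\to H_i(B_N;\Z/2)$ for $i\le D$.

\item {\bf Normal Generation.} The normal closure of $K$ is $\G$.
\end{enumerate}

Properties (2) and (3) will allow us to restrict cohomology classes of degree at most $D$ from $\G$ to $K^N$, as if $K^N$ were a subgroup. There is no action of $K^N$ on $X$ to which Smith's theorem could be applied. In its place we use the following special case of a theorem of Serre \cite{Serre}, whose proof we include.

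\begin{lemma}\label{l:serre}
Let $f$ be a non-zero homogeneous element of $H^*((\Z/2)^r)=\F_2[x_1,\dots,x_r]$. If $f$ divides $\Sq^if$ for all $i$, then $f$ is a product of linear forms.
\end{lemma}

\begin{proof}
Let $Z\subset\overline\F_2^{\,r}$ be the zero set of $f$, and let $F$ be the map that squares each coordinate. The identity $f(p+tFp)=\sum t^i(\Sq^if)(p)$ shows that $Z$ is preserved by $p\mapsto p+tFp$, for every $t\in\overline\F_2$. Any polynomial $s+a_1s^2+\dots+a_{r-1}s^{2^{r-1}}$ over $\overline\F_2$ is a composite of polynomials of the form $s+ts^2$: if it has a root $\lambda\neq 0$, then it factors through $s+s^2/\lambda$, and we argue by induction on the degree. So if $p\in Z$, then $Z$ contains all of the points
$$p+a_1Fp+\dots+a_{r-1}F^{r-1}p .$$
If the coordinates of $p$ were linearly independent over $\F_2$, then $p,Fp,\dots,F^{r-1}p$ would be a basis, since their (Moore) determinant would be non-zero. The homogeneous polynomial $f$ would then vanish identically. Hence $Z$ lies in the union of the hyperplanes defined over $\F_2$, and the lemma follows from the Nullstellensatz.
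\end{proof}

\begin{proposition}\label{p:virtual}
Let $\G$ be a group with properties (1)--(3) that acts on $X$. If $2n\le D$, then $K$ acts trivially.
\end{proposition}

\begin{proof}
Suppose that some involution in $K$ acts non-trivially. By \eqref{e:trivial} and Lemma~\ref{l:sw}(i), the restriction of $w$ to $K$ is not equal to $1$.

Choose $N>n/3$. By the K\"unneth formula, $\kappa^N\colon B^N\to\G^N$ induces isomorphisms on mod $2$ homology, and hence on cohomology, in degrees at most $D$. So for $i\le D$ we can define $\theta\colon H^i(\G)\to H^i(K^N)$ to be the composite
$$H^i(\G)\xrightarrow{\ \kappa^*\ }H^i(B)\xrightarrow{(\mu_1^*)^{-1}}H^i(B_N)\xrightarrow{\ \mu^*\ }H^i(B^N)\xrightarrow{((\kappa^N)^*)^{-1}}H^i(\G^N)\xrightarrow{\ \rm res\ }H^i(K^N).$$
Each arrow is induced by a homomorphism or is the inverse of such a map. Therefore $\theta$ commutes with products and Steenrod squares that land in degree at most $D$. Since $\mu_j^*=\mu_1^*$ in these degrees, following $\theta$ by restriction to any one factor of $K^N$ gives the ordinary restriction from $\G$ to $K$. Finally, the last arrow factors through $H^i(A^N)$, so the image of $\theta$ is fixed by $A^N/K^N\cong(\Z/3)^N$.

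Put $v_i=\theta(w_i)$ for $0\le i\le D$, and let $m$ be the largest index with $v_m\ne0$. Then $m\le n$, so $2m\le D$, and we may apply $\theta$ to \eqref{e:wu} for every $i\le m$. The classes $v_{m+t}$ with $1\le t\le m$ vanish, so we obtain
$$\Sq(v_m)=(1+v_1+\dots+v_m)\,v_m .$$
By Lemma~\ref{l:serre}, $v_m=\ell_1\cdots\ell_m$ for some linear forms $\ell_s\in H^1(K^N)$. As $\Sq(\ell_s)=\ell_s(1+\ell_s)$, it follows that
$$1+v_1+\dots+v_m=(1+\ell_1)\cdots(1+\ell_m).$$
On each factor of $K^N$ the left-hand side restricts to $w|_K\ne1$. So for each factor, some $\ell_s$ is non-zero on that factor.

The group $(\Z/3)^N$ fixes $v_m$, so by unique factorization it preserves the set $\{\ell_1,\dots,\ell_m\}$. Each $\Z/3$ permutes the three non-zero elements of $H^1(K)$ cyclically. Thus a form that is non-zero on exactly $q\ge1$ factors has an orbit of size $3^q\ge3q$. Summing over the orbits gives $m\ge3N>n$, a contradiction.
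\end{proof}

Adding property (4), we conclude as in \cite{BGV}.

\begin{theorem}\label{t:general}
Let $\G$ be a group with properties (1)--(4), and let $X$ be a $\Z/2$-homology sphere of dimension $n-1$ or a $\Z/2$-acyclic manifold of dimension $n$. If $2n\le D$, then every action of $\G$ on $X$ by homeomorphisms is trivial.
\end{theorem}

\begin{proof}
The kernel of the action is a normal subgroup, and by Proposition~\ref{p:virtual} it contains $K$.
\end{proof}

\section{Surfaces of arbitrary genus}\label{s:mcg}

Let $g\ge3$. We shall verify that $\G=\Mod(S_g)$ has properties (1)--(4) with $D=\lfloor(2g-2)/3\rfloor$.

\subsection{Tetrahedral subgroups}
Choose $q\in\{2,3,4\}$ with $q\equiv g-1\pmod3$, and put $p=(g+11-4q)/3$. This is a non-negative integer, and it is zero only when $g=5$ and $q=4$. According to the value of $q$, let $(\epsilon_1,\dots,\epsilon_q)$ be $(1,-1)$, $(1,1,1)$ or $(1,1,-1,-1)$, regarded as a sequence in $A_4/K=\Z/3$. Its sum is zero.

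Choose involutions $a_1,\dots,a_p\in A_4$, and elements $b_1,\dots,b_{q-1}\in A_4$ with $b_j$ lying over $\epsilon_j$. If $p=0$, choose $b_1\ne b_2$. Define $b_q$ by the relation $a_1\cdots a_pb_1\cdots b_q=1$. Then $b_q$ lies over $\epsilon_q$, so every $b_j$ has order $3$. These elements generate $A_4$, because the subgroup that they generate contains both an involution and an element of order $3$. They therefore define a connected regular branched cover of $\Sph^2$ with deck group $A_4$. Its Euler characteristic is $24-6p-8q=2-2g$, so we have a subgroup $A\cong A_4$ of $\G$.

\subsection{Capping}
Let $S_{h,1}$ be the compact orientable surface of genus $h$ with one boundary component, and let $\Mod(S_{h,1})$ be its mapping class group relative to the boundary. We use Harer's stability theorem \cite{Harer}, in the range due to Boldsen and Randal-Williams. The following statement is contained in \cite[Theorems 1.1 and 1.2]{Wahl}.

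\begin{theorem}\label{t:harer}
The homomorphisms $\Mod(S_{h,1})\to\Mod(S_{h+1,1})$ and $\Mod(S_{h,1})\to\Mod(S_h)$, given by attaching a two-holed torus and a disc respectively, induce isomorphisms on $H_i(-;\Z)$ for $i\le(2h-2)/3$.
\end{theorem}

By the universal coefficient theorem, the same is true with coefficients in $\Z/2$. Property (2) follows, with $B=\Mod(S_{g,1})$.

\subsection{Juxtaposition}
Construct $S_{Ng,1}$ by attaching $N$ copies of $S_{g,1}$ to the inner boundary circles of a disc with $N$ holes. Extending homeomorphisms by the identity gives a homomorphism $\mu\colon B^N\to B_N=\Mod(S_{Ng,1})$. The complement of each copy is connected, of genus $(N-1)g$, with two boundary circles. So each $\mu_j$ is a composite of maps of the first kind in Theorem~\ref{t:harer}, with $h\ge g$, and it induces isomorphisms in degrees at most $D$. The inclusions of any two copies differ by a homeomorphism of $S_{Ng,1}$ that fixes the boundary. Thus the $\mu_j$ are conjugate, and they induce the same map on homology. This is property (3).

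\subsection{Normal generation}
A hyperelliptic involution acts on $H_1(S_g;\Z)$ as $-1$. Each involution in $K$ is the product of the other two, so they cannot all be hyperelliptic. Property (4) therefore follows from Theorem~\ref{t:LM}.

\subsection{The least dimension}
If $3n<g$, then $2n\le(2g-2)/3$, and so $2n\le D$. Theorem~\ref{t:general} now gives the following.

\begin{theorem}\label{t:linear}
Let $g\ge3$. Let $X$ be a $\Z/2$-homology sphere of dimension less than $g/3-1$ or a $\Z/2$-acyclic manifold of dimension less than $g/3$. Then every action of $\Mod(S_g)$ on $X$ by homeomorphisms is trivial.
\end{theorem}

Together with Theorem~\ref{t:sharp} and the linear action on $\Sph^{2g-1}$, this yields:

\begin{corollary}
For $g\ge3$, let $s(g)$ be the least dimension of a sphere on which $\Mod(S_g)$ acts non-trivially by homeomorphisms. Then
$$g/3-1\le s(g)\le2g-1,$$
and $s(g)=2g-1$ whenever $g-1$ is a power of $2$.
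\end{corollary}

In view of Wang's construction \cite{Wang}, the same statements hold for the least dimension of a sphere on which $\Mod(S_g)$ acts faithfully.

\section{Questions}

The conjecture of Chen and Lanier remains open when $g-1$ is not a power of $2$, and each of our arguments has a visible limit. Section~\ref{s:general} sees only the stable range, whose slope $2/3$ cannot be improved \cite{Wahl}. As for Section~\ref{s:sharp}, let $2^j$ be the largest order of a finite $2$-subgroup of $\Mod(S_g)$. The function $P\mapsto2^j/|P|$ is invariant under conjugation, and on each finite $2$-subgroup it is the dimension function of a multiple of the regular representation. So Theorem~\ref{t:DH} and conjugacy alone cannot give a lower bound for $n$ that exceeds $2^j$. Even the asymptotic form of the conjecture seems to require a new idea.

\begin{question}
Does $s(g)/g$ tend to $2$ as $g\to\infty$?
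\end{question}

Proposition~\ref{p:virtual} uses very little torsion, but it cannot do without the subgroup $A_4$. The mapping class group of a surface with one marked point, whose finite subgroups are all cyclic, acts faithfully on the circle in every genus $g\geq 2$. For the same reason, our methods do not apply to torsion-free subgroups of $\Mod(S_g)$.

\begin{question}
Is there a sphere on which, for every $g$, some subgroup of finite index in $\Mod(S_g)$ acts faithfully?
\end{question}

\end{document}
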